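\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathbb{T}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Hv}{H_{\mathrm v}}
\newcommand{\He}{H_{\mathrm e}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal overlap for sparse correlated Erd\H{o}s--R\'enyi graphs\\ via dense subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two graphs are subsampled from an Erd\H{o}s--R\'enyi graph of constant average degree, and one of them is relabeled at random. We determine the largest expected fraction of vertices that can be matched correctly. This fraction was known to lie between the relative sizes of the 2-core and of the giant component of the intersection graph, and Du asked for its value. We show that it lies strictly between the two, and that it is given by a variational formula on a Galton--Watson tree, for every signal strength and all but countably many noise levels. The starting point is the densest subgraph method of Ding and Du, which we use to reduce the search over bijections to a labeling problem on a locally tree-like graph.
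\end{abstract}

\section{Introduction}

We ask how much of the hidden vertex correspondence between two sparse correlated random graphs can be recovered. Fix constants $d>0$ and $s\in(0,1)$, and sets $V,\mathsf V$ of size $n$. Sample a parent graph $\mathbf G(n,d/n)$ on $V$, and keep each edge with probability $s$ to obtain $G$. Repeat the subsampling independently, and transport the result to $\mathsf V$ by a uniform bijection $\pi^*$ to obtain $\mathsf G$. We use the parameters
\[
\lambda=ds^2,\qquad \mu=ds(1-s),
\]
which range over $(0,\infty)^2$. A vertex of $G$ has on average $\lambda$ edges that also appear in $\mathsf G$, and $\mu$ that do not. The \emph{optimal overlap} is
\[
\ov_n(\lambda,\mu)=\max_{\hat\pi}\frac1n\,\E\,\#\{v\in V:\hat\pi(v)=\pi^*(v)\},
\]
where the maximum is over all bijections $\hat\pi$ computed from $(G,\mathsf G)$.

For $\lambda\le1$ the optimal overlap tends to zero \cite{GML21}. For $\lambda>1$, let $\vartheta>0$ solve $1-\vartheta=e^{-\lambda\vartheta}$, and put $\hat\lambda=\lambda(1-\vartheta)$ and $c_\lambda=\vartheta(1-\hat\lambda)$. Thus $\vartheta$ and $c_\lambda$ are the relative sizes of the giant component and of the 2-core of $\mathbf G(n,\lambda/n)$. In Section~\ref{sec:system} we associate with $(\lambda,\mu)$ and a cutoff $K$ an explicit measure $P_K$, which defines a Galton--Watson tree with hidden edge labels from a finite set. The number $M(P_K)$, defined in \eqref{eq:formula}, is the value of an optimal matching on this tree at a belief propagation fixed point of maximal Bethe entropy.

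\begin{thm}\label{thm:main}
Fix $\lambda>1$, and for $\mu>0$ let
\[
\omega(\mu)=c_\lambda+\limsup_{K\to\infty}M(P_K).
\]
Then $\omega$ is nonincreasing, $c_\lambda<\omega(\mu)<\vartheta$, and for every $\mu>0$,
\begin{equation}\label{eq:main}
\omega(\mu+)\le\liminf_{n\to\infty}\ov_n(\lambda,\mu)\le\limsup_{n\to\infty}\ov_n(\lambda,\mu)\le\omega(\mu).
\end{equation}
For all $\mu$ outside a countable set, $M(P_K)$ converges and $\ov_n(\lambda,\mu)\to\omega(\mu)$.
\end{thm}

The closest earlier work is by Du \cite{Du25}, who considered a parent graph of density $n^{-\alpha+o(1)}$. He found the optimal fraction whenever $1/\alpha$ is not an atom of the limiting load distribution of \cite{AS16}. At $\alpha=1$ there is an atom, and his bounds become $c_\lambda$ and $\vartheta$. At constant degree the upper bound goes back to \cite{GML21}. Du left the remaining values open and singled out the case $\alpha=1$. Theorem~\ref{thm:main} answers his question at constant average degree, and shows that neither bound is attained.

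The theorem concerns the expected overlap, and our estimator is not efficient. We do not know whether $\omega$ has discontinuities; at such a point we only obtain \eqref{eq:main}. We do not treat the atoms with $\alpha<1$.

\medskip
\noindent{\bf Background and related results.} Wu, Xu and Yu \cite{WXY23,WXY22} located the thresholds for detection and partial recovery, up to a constant factor for sparse graphs. Ding and Du found the constants \cite{DD23a,DD23b}. More recent work treats sampled subgraphs \cite{HY26}, inhomogeneous models \cite{Vas26} and several graphs \cite{AH26}. At constant degree, algorithms based on comparing or counting trees, and their limits, are studied in \cite{PSSZ22,MWXY23,GMS24}.

For other planted models on sparse graphs, the cavity method predicts that the posterior is governed by the best fixed point of belief propagation. The corresponding formula for the mutual information was proved in \cite{CKPZ18} under a convexity hypothesis; see \cite{DM24} for the difficulties without it. We know of no such convexity in our problem, and the argument below does not use any.

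\medskip
\noindent{\bf A connection to densest subgraph.} The idea of \cite{DD23a} is to judge a matching by the dense parts of its intersection graph, and to control edge orbits through density constraints on all subgraphs. At constant degree, wrongly matched vertices can gain only about one common edge each. The part of the true intersection graph that exceeds this density is its 2-core. We deduce that the matching on the 2-core has conditional entropy $o(n)$.

We may therefore glue the two graphs along the 2-core. What remains to be matched are the trees hanging from it. They have exactly one edge per vertex, so density cannot distinguish them from false trees, and they compete with each other for vertices. After gluing, however, they are described by labels on the edges of a locally tree-like graph. We solve this labeling problem in Section~\ref{sec:labels} and return to graph matching in Section~\ref{sec:trees}.

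\section{Recover the core via dense subgraphs}\label{sec:core}

From now on $\lambda>1$, and $H$ and $I$ denote entropy and mutual information. We work with a slightly modified model. Sample $\mathcal H\sim\mathbf G(n,\lambda/n)$ on $V$, and call the edges of $\mathcal H$ and $\pi^*(\mathcal H)$ \emph{shared}. To each of these two graphs add independent \emph{private} edges: a Poisson$(\mu/n)$ number on each pair, and a Poisson$(\mu/2n)$ number of loops at each vertex. Merging parallel edges and dropping loops gives $G$ and $\mathsf G$.

For each pair of vertices, the four edge probabilities are at least of order $1/n$, and they differ by $O(n^{-2})$ from those of the original model. Hence the two laws of $(G,\mathsf G,\pi^*)$ are at total variation distance $O(n^{-1/2})$, and we may compute $\ov_n$ in the new model. There it is nonincreasing in $\mu$, because an observer can add private edges. Balls of fixed radius in the union of $G$ and $(\pi^*)^{-1}(\mathsf G)$ have sizes with bounded second moment. In particular, a set of $o(n)$ vertices has neighborhoods of size $o(n)$.

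\subsection{The core of an Erd\H{o}s--R\'enyi graph}

By the \emph{core} we mean the largest component of the 2-core of $\mathcal H$, with ties broken by a fixed rule that depends only on the 2-core. We use the following standard fact \cite{Pit90,Rio08}. The core has $(c_\lambda+o(1))n$ vertices with high probability, and $\mathcal H$ with its core marked converges locally in probability to the Poisson$(\lambda)$ Galton--Watson tree with the union of its bi-infinite paths marked.

\begin{lemma}\label{lem:expand}
For each $\delta>0$ there is $\delta'>0$ such that, with high probability, every set $W$ of at least $\delta n$ core vertices meets at least $|W|+\delta'n$ core edges.
\end{lemma}
\begin{proof}
All degrees here are taken in the core. The number of core edges meeting $W$ is $|W|+Q/2$, where $Q$ is $\sum_{v\in W}(\deg v-2)$ plus the number of core edges leaving $W$. By local convergence, for some $R$ all but $\delta n/2$ core vertices are within distance $R$ of a vertex of degree at least three. From each such vertex of $W$, walk towards the nearest vertex of degree at least three, and stop on reaching it or on leaving $W$. At most $R$ walks end at a given edge leaving $W$. At most $1+R\deg v\le(3R+1)(\deg v-2)$ end at a given $v\in W$. Thus $(3R+1)Q\ge\delta n/2$.
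\end{proof}

\subsection{The density of a false intersection graph}

The next lemma adapts the edge orbit estimates of \cite{WXY23,DD23a,DD23b}. Short orbits make the first moment for the whole structure too large. As in \cite{DD23a,DD23b}, the remedy is to constrain the density of its substructures as well.

\begin{lemma}\label{lem:false}
Let $\mathcal G\sim\mathbf G(n,b/n)$, with $b>1$ fixed. With high probability the following holds for all $U\subset V$ and all injections $\varphi:U\to V$. Let $W=\{v\in U:\varphi(v)\ne v\}$, and let $F$ be a set of pairs in $U$, each meeting $W$, with $F\cup\varphi(F)\subset E(\mathcal G)$. Then $|F|\le|W|+O(n/\log n)$.
\end{lemma}
\begin{proof}
Put $\gamma(v)=1-1/j$ if $v$ lies on a cycle of $\varphi$ of length $j$, and $\gamma(v)=1$ otherwise. For a pair $e$, let $\gamma(e)$ be the larger of its two endpoint values. The sum $\sum_{v\in U}\gamma(v)$ is $|U|$ minus the number of cycles. If the images under $\varphi$ are chosen one at a time, at most one choice closes a cycle at each step. Hence
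\begin{equation}\label{eq:count-phi}
\sum_{U,\varphi}n^{-\sum_v\gamma(v)}\le\sum_U2^{|U|}=3^n.
\end{equation}

Fix $(U,\varphi)$, and split $F$ into maximal strings $e,\varphi e,\dots,\varphi^{k-1}e$. If $\varphi^ke\notin F$, the string requires $k+1$ edges of $\mathcal G$. Otherwise $\varphi^ke=e$, and it requires $k$ edges. Different strings require disjoint sets of edges. If $\varphi^k$ fixes both endpoints of $e$, then $k\gamma(e)\le k-1$. If it swaps them, they are antipodal on a cycle, and there are at most $n$ such pairs. Summing over collections of strings of these three kinds gives
\[
\E\sum_F\prod_{e\in F}\frac{n^{\gamma(e)}}{2b}
\le\exp\Big(\sum_{k\ge1}2^{-k}(bn+n+n)\Big)=e^{(b+2)n}.
\]
With high probability $\mathcal G$ has at most $bn$ edges. By \eqref{eq:count-phi} and Markov's inequality, with high probability every triple $(U,\varphi,F)$ then satisfies
\begin{equation}\label{eq:weighted}
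\sum_{e\in F}\gamma(e)-\sum_{v\in W}\gamma(v)\le O(n/\log n).
\end{equation}
Let $Q(x)$ be the left side restricted to terms with $\gamma\le x$. For $x<1$ the set $\{v:\gamma(v)\le x\}$ is a union of cycles, so \eqref{eq:weighted} also bounds $Q(x)$. All terms have $\gamma\ge1/2$, and $\gamma(1+\int_\gamma^1x^{-2}dx)=1$. Therefore
\[
|F|-|W|=Q(1)+\int_{1/2}^1Q(x)x^{-2}\,dx\le O(n/\log n).\qedhere
\]
\end{proof}

\subsection{The entropy of the core}

Let $C=\{(v,\pi^*(v)):v\text{ is in the core}\}$. Sample $(\pi',\mathcal H')$ from the posterior law of $(\pi^*,\mathcal H)$ given $(G,\mathsf G)$, using fresh randomness, and define $C'$ from it in the same way.

\begin{proposition}\label{prop:core}
We have $\E|C\triangle C'|=o(n)$ and $H(C\mid G,\mathsf G)=o(n)$.
\end{proposition}
\begin{proof}
Identify $\mathsf V$ with $V$ through $\pi^*$. Then $G\cup\mathsf G$ is dominated by $\mathbf G(n,(\lambda+2\mu)/n)$, and it contains both $\mathcal H'$ and $\pi'(\mathcal H')$. Apply Lemma~\ref{lem:false} to the restriction of $\pi'$ to the core of $\mathcal H'$. Since $\mathcal H'\sim\mathbf G(n,\lambda/n)$, Lemma~\ref{lem:expand} shows that $\pi'$ and $\pi^*$ disagree on only $o(n)$ vertices of this core.

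Deleting these vertices leaves a graph that is contained in $\mathcal H$, apart from the pairs that are private in both graphs, of which there are $O(1)$ in expectation. We obtain a subgraph of $\mathcal H$ with $o(n)$ vertices of degree less than two. For fixed $R$, all but $o(n)$ of its vertices are midpoints of nonbacktracking walks of length $2R$. Local convergence, followed by $R\to\infty$, shows that all but $o(n)$ of them are in the core of $\mathcal H$. So $\E|C'\setminus C|=o(n)$, and the first claim follows by symmetry.

Since $H(C\mid G,\mathsf G)=H(C\mid G,\mathsf G,C')$, it remains to encode $C$ given $C'$. Specifying $C\cap C'$ and the set $W\subset V$ of the other core vertices costs $o(n)$. The core is connected. So every $w\in W$, with at most one exception, can be given a parent adjacent to it in the core, such that following parents leads to $C\cap C'$ or to the exception. Record the parent among the $G$-neighbors of $w$. Then record $\pi^*(w)$ among the $\mathsf G$-neighbors of the image of the parent. The cost is at most $2\log n+2\sum_{w\in W}\log|B_2(w)|$, where $B_2(w)$ is the ball of radius two in $G\cup\mathsf G$. Its expectation is $o(n)$ by Cauchy--Schwarz.
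\end{proof}

\section{A variational formula for hidden labels}\label{sec:labels}

This section treats a general labeling problem. We state the result in Section~\ref{sec:def} and collect two tools in Section~\ref{sec:tools}. Section~\ref{sec:lower} shows that each fixed point can be imitated on the finite graph, which gives a lower bound on the entropy. Section~\ref{sec:upper} proves the matching upper bound and identifies the posterior.

\subsection{Systems and the Bethe entropy}\label{sec:def}

Let $A$ be a finite set of \emph{labels} with an involution $a\mapsto\bar a$. A \emph{star} $\xi=(t,a_1,\dots,a_k)$ consists of a \emph{type} $t$, which determines $k\ge0$, and the labels of $k$ numbered half-edges. Fix a finitely supported positive measure $P$ on stars, of total mass $|P|$. Define $\kappa>0$ and a probability vector $q$ by
\[
\kappa q(a)=\sum_\xi P(\xi)\,\#\{i:a_i=a\},
\]
and assume that $q(a)=q(\bar a)>0$ for all $a$.

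A \emph{configuration} consists of numbered nodes, each with a star in the support of $P$, and of edges, which are disjoint pairs of half-edges with conjugate labels $a,\bar a$. The \emph{visible graph} $\Gamma$ records the types and the edges, and $\sigma$ records the labels. The \emph{profile} counts the nodes with each star and the edges with each pair $\{a,\bar a\}$. A \emph{$P$-system} is a sequence of random configurations, indexed by a scale $n\to\infty$, such that:
\begin{itemize}
\item each configuration is uniform given its profile;
\item the number of nodes with star $\xi$, divided by $n$, tends to $P(\xi)$ in $L^2$;
\item the number of unpaired half-edges is $o(n)$ in probability.
\end{itemize}

By the usual exploration, a $P$-system converges locally in probability to the following unimodular tree $\T$ (see \cite{AL07} for this notion). The root $o$ has a star of law $P/|P|$. A half-edge with label $a$ is joined to half-edge $i$ of a new node with star $\xi$, where $(\xi,i)$ has probability proportional to $P(\xi)\mathbf 1\{a_i=\bar a\}$. For a half-edge $h$, let $a_h$ be its label and $\T_h$ the subtree beyond it. Write $t_h$ for the type of the first node of $\T_h$ together with the index $i$. The other half-edges of that node are the \emph{children} of $h$, and we write $g\prec h$ for a child.

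A \emph{channel} is the law of an observation $Y$ of a label $a\sim q$. We identify it with the law $\nu$ of the posterior $m=\P(a\in\cdot\mid Y)$. Thus $\nu$ is a probability measure on the simplex with mean $q$, and $(a,m)$ has law $m(a)\nu(dm)$. Let $T\nu$ be the channel that observes $a_h$ through $(t_h,(Y_g)_{g\prec h})$, where the $Y_g$ are $\nu$-observations of the $a_g$. Distinct observations are always independent given the labels. The \emph{Bethe entropy} is
\[
B(\nu)=\Hv(\nu)-\frac\kappa2\He(\nu),\qquad
\Hv(\nu)=|P|\,H(\xi\mid t,Y_1,\dots,Y_k),\qquad
\He(\nu)=H(a\mid Y,Y').
\]
Here $\xi\sim P/|P|$, and $Y_i,Y,Y'$ are $\nu$-observations of $a_i,a,\bar a$ respectively.

On a finite subtree with $\nu$-observations at its boundary, the law of the posterior is weakly continuous in $\nu$. Indeed, the mean of a continuous function $f$ of the posterior is the integral of $Zf$ against a power of $\nu$, where $Z$ is the normalizer in Bayes' rule, and $Zf$ is continuous. So $T$ and $B$ are continuous, and the fixed points of $T$ form a compact set. This set is nonempty, since the iterates of the trivial channel converge by martingale convergence.

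If $\nu=T\nu$, Kolmogorov's extension theorem decorates $\T$ with \emph{$\nu$-messages} $m_h$. Each $m_h$ is a $\nu$-observation of $a_h$, and is obtained by Bayes' rule from $t_h$ and $(m_g)_{g\prec h}$. Given the label of an edge, its two sides with their incoming messages are independent, and the decorated tree is unimodular. Given the visible tree and all messages, the posterior on a finite subtree is computed from the messages at its boundary.

Finally, fix a radius $\ell$ and a \emph{reward} $r(u,u')\in[0,1]$ for ordered pairs of nodes. It vanishes at distance greater than $\ell$. Otherwise it is a function of the labeled $\ell$-ball around $u$ and the position of $u'$ in it. A \emph{fractional matching} is a nonnegative array $x(u,u')$ with row and column sums at most one. For a system and a random variable $Y$, put
\[
\val(Y)=\frac1n\max_x\E\sum_{u,u'}x(u,u')r(u,u'),
\]
where $x$ is a fractional matching computed from $(\Gamma,Y)$. For a fixed point $\nu$, put
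\[
M(\nu)=|P|\sup_x\E\sum_{u'}x(o,u')r(o,u'),
\]
where $x$ is a fractional matching on $\T$ computed equivariantly from the visible tree and the $\nu$-messages. Define
\begin{equation}\label{eq:formula}
B(P)=\max\{B(\nu):\nu=T\nu\},\qquad
M(P)=\max\{M(\nu):\nu=T\nu,\ B(\nu)=B(P)\}.
\end{equation}
The second maximum is attained because $M(\nu)$ is continuous, by Lemma~\ref{lem:local} below.

\begin{thm}\label{thm:labels}
The following hold for every $P$-system.
\begin{enumerate}
\item[(a)] $H(\sigma\mid\Gamma)/n\to B(P)$.
\item[(b)] If $I(\sigma;Y\mid\Gamma)=o(n)$, then $\limsup\val(Y)\le M(P)$.
\item[(c)] For each $\varepsilon>0$ one can generate $Y$ from $(\Gamma,\sigma)$ and fresh randomness so that, for large $n$, $I(\sigma;Y\mid\Gamma)\le\varepsilon n$ and $\val(Y)\ge M(P)-\varepsilon$.
\end{enumerate}
\end{thm}

We will often \emph{flag} each edge independently with probability $\eta$ and disclose the labels of flagged edges. Write $\Gamma_\eta$ for the resulting data. Regard the flag as part of the label, and the flags and flagged labels at a node as part of its type. This turns a $P$-system into a $P_\eta$-system, where $P_\eta$ flags the half-edges of a star independently.

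Let $R_\eta\nu$ be the channel that discloses the label with probability $\eta$ and otherwise uses $\nu$. A solution of $\nu=TR_\eta\nu$ gives a fixed point for $P_\eta$, by using $\nu$ on unflagged edges. We denote its value by $M_\eta(\nu)$. Its Bethe entropy is
\[
B_\eta(\nu)=\Hv(R_\eta\nu)-\frac\kappa2(1-\eta)\He(\nu).
\]

\subsection{Local matchings and small side information}\label{sec:tools}

The first tool is a form of the known locality of packing linear programs \cite{KMW06}.

\begin{lemma}\label{lem:local}
Consider graphs with a fixed degree bound and weights $w(u,u')\in[0,1]$ supported on pairs within distance $\ell$. For each $\varepsilon>0$ there is a rule that outputs a fractional matching $x$ and has two properties. First, $x(u,u')$ depends only on a ball of bounded radius around $u$, and continuously on its weights. Second, on every unimodular network, $\E\sum_{u'}x(o,u')w(o,u')$ is within $\varepsilon$ of the supremum over equivariant fractional matchings, even those that use additional marks.
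\end{lemma}
\begin{proof}
Let $y_1,y_2$ be the positive parts of the row sum minus one and the column sum minus one at $o$. Consider the concave functional
\[
\E\Big[\sum_{u'}x(o,u')w(o,u')-(y_1^2+y_2^2)/\varepsilon\Big]
\]
on equivariant arrays with entries in $[0,1]$, supported within distance $\ell$. Use the Hilbert norm $(\E\sum_{u'}x(o,u')^2)^{1/2}$. By mass transport, the gradient at $(u,u')$ depends only on $w(u,u')$, the row sum at $u$ and the column sum at $u'$. The gradient is Lipschitz and the domain is bounded, uniformly over networks. So a bounded number of projected gradient steps, each local and continuous, comes within $\varepsilon/2$ of the supremum. Now divide each entry by the maximum of one, its row sum and its column sum. This loses at most $\E(y_1+y_2)\le\E(y_1^2+y_2^2)/\varepsilon+\varepsilon/2$.
\end{proof}

Finite graphs with a uniform root are unimodular. Hence optimal matching values are continuous under local convergence of weighted graphs. Taking $w$ to be the posterior mean of $r$, we see that $M_\eta(\nu)$ is jointly continuous in $(\eta,\nu)$, including at $\eta=0$.

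The second tool is a variant of the area theorem and the pinning lemma \cite{MMU08,Mon08}.

\begin{lemma}\label{lem:pin}
Let $D,Y$ be random variables, and let $X$ be a random subset of a finite set $\Omega$ determined by $D$. Let $X_\theta$ keep each element of $X$ independently with probability $\theta$. Suppose that $D$ determines sets $S_i\subset\Omega$ of size at most $k$, with each element in at most $k$ of them, and functions $f_i=f_i(X\cap S_i)\in[0,1]$. Then
\[
\E\sum_i\big|\E[f_i\mid D,X_\theta,Y]-\E[f_i\mid D,X_\theta]\big|
\le C_k\theta^{-k}\sqrt{\E|\Omega|\cdot\chi(\theta)},
\]
where $\chi\ge0$ and $\int_0^1\chi(\theta)\,d\theta\le I(X;Y\mid D)$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz we may condition on $D$. Write $p_S=\P(S\subset X\mid X_\theta)$ and $p^Y_S=\P(S\subset X\mid X_\theta,Y)$. Couple the sets $X_\theta$ increasingly. For $\theta'>\theta$,
\[
I(X;Y\mid X_\theta)-I(X;Y\mid X_{\theta'})=I(X_{\theta'};Y\mid X_\theta).
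\]
A relative entropy is a sum of terms $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$. Keep only the outcomes in which one element is added, and let $\theta'\downarrow\theta$. This gives
\[
-\frac d{d\theta}I(X;Y\mid X_\theta)\ge\chi(\theta):=\frac14\sum_{e\in\Omega}\E(p^Y_e-p_e)^2.
\]
Conditioning on $S\subset X$ has the same effect on the posterior as adding $S$ to $X_\theta$. Thus $p_{S\cup\{e\}}=p_S\,p_e(X_\theta\cup S)$, and likewise with $Y$. Moreover,
\[
\E\big[\mathbf 1\{S\subset X\}\,|p_e^Y-p_e|(X_\theta\cup S)\big]\le\theta^{-|S|}\,\E|p_e^Y-p_e|.
\]
By induction, $\E|p_S^Y-p_S|\le\theta^{-|S|}\sum_{e\in S}\E|p_e^Y-p_e|$. Expand each $f_i$ in the indicators $\mathbf 1\{S\subset X\}$ with $S\subset S_i$, sum over $i$, and apply Cauchy--Schwarz.
\end{proof}

\subsection{Realize a fixed point on the finite graph}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $\nu=T\nu$ and $\varepsilon>0$. For every $P$-system one can generate $Y$ from $(\Gamma,\sigma)$ and fresh randomness so that, for large $n$,
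\[
H(\sigma\mid\Gamma,Y)\ge n(B(\nu)-\varepsilon),\qquad \val(Y)\ge M(\nu)-\varepsilon.
\]
\end{proposition}

A little extra information can move belief propagation to a distant fixed point. We first show that it cannot lower the Bethe entropy by much. Monotonicity of this kind is familiar from coding theory \cite{KYMP14}.

\begin{lemma}\label{lem:add}
Decorate $\T$ with messages and independent marks. Let $J_h,Y_h^0,Y_h^1,\dots$ be fixed functions of the labeled, decorated subtree $\T_h$, with $J_h$ taking finitely many values. Suppose that
\[
Y_h^{L+1}=(J_h,t_h,(Y_g^L)_{g\prec h}),
\]
and that $Y_h^{L+1}$ determines $Y_h^L$. Let $\rho_L$ be the channel of $Y_h^L$, and $\rho_\infty$ that of the whole sequence. Then $B(\rho_\infty)\ge B(\rho_0)-\kappa H(J_h)$.
\end{lemma}
\begin{proof}
Consider an edge $\{h,h'\}$ with $a=a_h\sim q$. Write $Y^L=Y_h^L$, $J=J_{h'}$ and $W^L=(t_{h'},(Y_g^L)_{g\prec h'})$. Conditionally independent observations together give at most the sum of their separate informations. Applying this at a node,
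\[
\Hv(\rho_L)-\Hv(\rho_{L+1})\le\kappa I(a;Y^{L+1}\mid Y^L,W^L).
\]
At an edge, upgrade the two observations one after the other. By conditional independence and symmetry, the first upgrade gives at least as much information as the second. Hence
\[
\He(\rho_L)-\He(\rho_{L+1})\ge2I(a;Y^{L+1}\mid Y^L,W^L,J).
\]
The two sides of the edge are independent given $a$, so these two mutual informations differ by $I(J;Y^{L+1}\mid Y^L,W^L)$. Therefore
\[
B(\rho_L)-B(\rho_{L+1})\le\kappa\big[H(J\mid Y^L,W^L)-H(J\mid Y^{L+1},W^{L+1})\big].
\]
Sum over $L$ and use martingale convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
{\bf Step 1: make the messages functions of the labeled tree.} Decorate $\T$ with $\nu$-messages, and couple the flags increasingly in $\eta$. Let $\mathcal F_h^\eta$ be generated by the flagged visible subtree $\T_h$ and its $\nu$-messages directed towards $h$. From now on $m_h$ denotes the posterior of the label of $h$, including its flag, given $\mathcal F_h^\eta$. These are the messages of a fixed point $\rho$ for $P_\eta$.

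Apply Lemma~\ref{lem:add} to $P_\eta$, with $J_h$ constant and $Y_h^0$ the unflagged visible subtree with its $\nu$-messages. It shows that the Bethe entropy of $\rho$ is at least
\begin{equation}\label{eq:step1}
\Hv(R_\eta\nu)-\frac\kappa2\big(\He(\nu)+H(\mathrm{Bernoulli}(\eta))\big)=B(\nu)-o(1)\qquad(\eta\to0).
\end{equation}

The function $\psi(\eta)=H(a_h\mid\mathcal F_h^\eta)$ is nonincreasing. Fix a small $\eta$ at which it has a finite derivative. By considering additional flags at bounded depth, and then letting the depth grow, we get
\[
\sum_{j\ge1}I_j\le-\psi'(\eta)<\infty,\qquad
I_j=\E\sum_{g\text{ at depth }j}\mathrm{KL}(m_h^g\,\|\,m_h),
\]
where $m_h^g$ is the posterior given $\mathcal F_h^\eta$ and $a_g$. Let $\mathcal A_j$ record the labeled, flagged subtree down to the half-edges at depth $j$. Given $\mathcal A_j$, the messages $m_g$ at depth $j$ are independent and determine $m_h$. Also, $m_h^g$ does not depend on $m_g$. The Efron--Stein and Pinsker inequalities give
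\begin{equation}\label{eq:endo}
\E\|m_h-\E[m_h\mid\mathcal A_j]\|_2^2\le2I_j\longrightarrow0.
\end{equation}
Thus $m_h$ is a function of the labeled, flagged subtree; that is, it is endogenous in the sense of \cite{AB05}. In Steps 2 and 3, labels, types and $B$ refer to $P_\eta$.

\smallskip
{\bf Step 2: encode the messages by finitely many symbols.} Round each coordinate of $m_h$ down to a multiple of $1/N$, obtaining $z_h$. Put $J_h=*$ with probability $z_h(a_h)/m_h(a_h)$, and $J_h=a_h$ otherwise. Then $\P(J_h\ne*)=O(1/N)$, so $H(J_h)\to0$ as $N\to\infty$. Let $Z_h=(z_h,J_h)$. On the event $J_h=*$, the pair $(a_h,m_h)$ has law $z(a)\rho(dm)$. Hence $a_h$ and $m_h$ are independent given $Z_h$.

Resample each $m_g$ at depth $j$ from its law given $Z_g$, and recompute the message at $h$. The result has the same joint law with $\mathcal A_j$ as $m_h$. By \eqref{eq:endo} it converges to $m_h$ in $L^2$. So $m_h$ is determined by the visible subtree and the symbols $Z_g$ strictly below $h$.

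Let $Y_h^0$ be constant, let $Y_h^{L+1}=(Z_h,t_h,(Y_g^L)_{g\prec h})$, and let $\rho_L$ be the corresponding channels. We have just shown that
\begin{equation}\label{eq:step2a}
\lim_{L\to\infty}H(Z_h\mid t_h,(Y_g^L)_{g\prec h})\le H(J_h).
\end{equation}
We have also shown that $\rho_\infty$ observes exactly the visible subtree with all its $m_g$ and $J_g$. Lemma~\ref{lem:add}, started from the visible subtree with all its $m_g$, gives
\begin{equation}\label{eq:step2b}
\lim_{L\to\infty}B(\rho_L)\ge B(\rho)-\kappa H(J_h).
\end{equation}

\smallskip
{\bf Step 3: count configurations.} Fix a large $L$ and write $Y_h=Y_h^L$. By Step 1, $Z_h$ agrees, with probability as close to one as we wish, with a function of a bounded labeled neighborhood and an independent mark. Apply this function on the flagged finite system, with a default value near cycles and unpaired half-edges. Let $Z$ be the resulting array. Our side information is $(\Gamma_\eta,Z)$. The entropies computed below involve a fixed finite alphabet, so this approximation changes them by an arbitrarily small multiple of $n$, which we suppress.

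We use the star--edge count that underlies \cite{Bow10,BC15}. If $2b$ paired half-edges have label counts $N_a$, the logarithm of the number of compatible pairings is $\frac12\sum_a\log N_a!+O(\log(b+2))$. Choosing the unpaired half-edges costs $o(n)$. With $b$ the number of edges and $\Lambda=\E[b\log(2b/e)]$, uniformity gives
\[
H(\Gamma_\eta,\sigma)=\Lambda+n\Big[|P|H(\xi)-\frac\kappa2H(a)\Big]+o(n).
\]
Now give a half-edge $h$ with partner $h'$ the new label $(Y_h,Y_{h'})$. The resulting configuration is equivalent to $(\Gamma_\eta,Z)$, and its star frequencies converge. The same count gives the upper bound
\[
H(\Gamma_\eta,Z)\le\Lambda+n\Big[|P|H\big(t,(Y_h,Y_{h'})_{h\text{ at }o}\big)-\frac\kappa2H(Y_h,Y_{h'})\Big]+o(n).
\]
Conditional independence given the labels yields
\begin{align*}
|P|H\big(t,(Y_h)_{h\text{ at }o}\big)&=|P|H(\xi)+\kappa H(Y_h\mid a_h)-\Hv(\rho_L),\\
H(Y_h,Y_{h'})&=H(a)+2H(Y_h\mid a_h)-\He(\rho_L).
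\end{align*}
Each outgoing $Y_{h'}$ is determined by $Z_{h'}$, the type $t$ and the other incoming observations. Since $H(\sigma\mid\Gamma_\eta,Z)\ge H(\Gamma_\eta,\sigma)-H(\Gamma_\eta,Z)$, we obtain
\[
\frac1nH(\sigma\mid\Gamma_\eta,Z)\ge B(\rho_L)-\kappa H(Z_h\mid t_h,(Y_g)_{g\prec h})-o(1).
\]
By \eqref{eq:step1}, \eqref{eq:step2a} and \eqref{eq:step2b}, this exceeds $B(\nu)-\varepsilon$ if we choose $\eta$ small, then $N$ large, and then $L$ large.

\smallskip
{\bf Step 4: transfer the matching.} On $\T$, let $w$ be the posterior mean of $r$ given the flagged visible tree and the $\nu$-messages. The optimal value for the weights $w$ is at least $M(\nu)$. These weights are computed from the flagged visible tree and the $m_h$, and hence from that tree and $Z$. By Lemma~\ref{lem:local}, the same is true of some fractional matching of value at least $M(\nu)-\varepsilon/3$. Approximate it in $L^1$ by a function of a bounded ball, and rescale as in that lemma to keep it feasible. Take the local approximation of $Z$ in Step 3 fine enough for this ball as well. Local convergence then gives $\val(\Gamma_\eta,Z)\ge M(\nu)-\varepsilon$.
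\end{proof}

\subsection{The posterior selects a maximizer}\label{sec:upper}

We now combine pinning \cite{Mon08,CKPZ18} with an entropic version of the Aizenman--Sims--Starr scheme \cite{ASS03}. It helps to have a system whose profile is insensitive to bounded changes.

The nominal profile has $nP(\xi)$ nodes with star $\xi$ and $n\kappa q(a)$ edges with labels $\{a,\bar a\}$, or half as many if $a=\bar a$. Let $\delta_n\to0$ with $\delta_n\sqrt n\to\infty$. In the \emph{smooth system}, the coordinates of the profile are independent and uniform on integer intervals of length $\lfloor\sqrt n\rfloor$. Up to rounding, these intervals end at $1-\delta_n$ times the nominal value for nodes, and at $1-\sqrt{\delta_n}$ times the nominal value for edges. There are then $(1+o(1))\sqrt{\delta_n}\,n\kappa q(a)$ unpaired half-edges with label $a$.

\begin{lemma}\label{lem:smooth}
Let $(\Gamma,\sigma)$ be a $P$-system. If $\delta_n\to0$ slowly enough, it can be coupled with the smooth system $(\Gamma',\sigma')$ so that, with high probability, the latter arises by deleting a set $\Delta$ of $o(n)$ nodes and edges. Moreover,
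\[
I(\sigma';\Gamma,\Delta\mid\Gamma')=o(n),\qquad H(\sigma\mid\Gamma)=H(\sigma'\mid\Gamma')+o(n).
\]
In particular, all $P$-systems at scale $n$ have the same conditional entropy up to $o(n)$.
\end{lemma}
\begin{proof}
Sample the target profile. Delete uniformly chosen nodes with each star until the target is met, which removes $O(\delta_nn)$ edges. Then do the same for the edges of each kind. This is possible with high probability; if it is not, sample the new configuration afresh. By symmetry the result is uniform given its profile.

Given $(\Gamma',\sigma')$, the law of the deleted part and its attachments depends on $\sigma'$ only through the profile and the labels of the $o(n)$ unpaired half-edges. This gives the first estimate. The second follows because $\Delta$ and the deleted labels have entropy $o(n)$ given $\Gamma$. For the last claim, use the same $\delta_n$ for both systems.
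\end{proof}

In the smooth system, \emph{pin} (that is, disclose) the labels of $\tau$ independent uniform unpaired half-edges, where $\tau$ is uniform on $\{0,\dots,\lfloor\log n\rfloor\}$. Let $D_\eta$ consist of $\Gamma_\eta$ and the pins.

\begin{lemma}\label{lem:cavity}
Fix $\eta\in(0,1)$. Every subsequence has a further subsequence, and a random channel $\nu$ with $\nu=TR_\eta\nu$ almost surely, for which the following holds. For each radius, the visible ball around a uniform node, together with the posterior of its labels given $D_\eta$, converges in law to the corresponding object on the flagged tree with $\nu$-messages, where $\nu$ is sampled first.
\end{lemma}
\begin{proof}
Delete the ball. Given the original profile and the labeled ball, the rest is uniform with a profile shifted by $O(1)$. Such a shift changes the law of the profile by $O(n^{-1/2})$ in total variation. So, with an error $o(1)$ in total variation, we may generate everything as follows. Take a smooth system with data $D^-$. Independently take a labeled, flagged ball of $\T$. Attach its boundary half-edges to independent uniform unpaired half-edges $h_1,\dots,h_b$ with the conjugate labels. An error $o(1)$ in a joint law changes posteriors by $o(1)$ in mean.

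For an unpaired $h$, let $m_h^-$ be the posterior of $\bar a_h$ given $D^-$. Let $\nu_n^-$ be the empirical law of these vectors; its mean tends to $q$. Define $m_h$ and $\nu_n$ in the same way from $D_\eta$.

The conditional entropy of a fresh uniform unpaired label is bounded, and it decreases with the number of pins. Its increments are conditional mutual informations. Averaging over $\tau$ therefore shows that the labels of any fixed number of uniform unpaired half-edges are asymptotically independent given $D^-$. Consequently, given $D^-$ and a ball with boundary labels $a_1,\dots,a_b$, the $h_i$ are within $o(1)$ in mean total variation of independent choices with probabilities proportional to $m_{h_i}^-(a_i)$. They thus act as independent $\nu_n^-$-observations of the boundary labels. This proves the convergence, with $\nu$ a subsequential limit in law of $\nu_n^-$. Including one more uniform unpaired half-edge $g$ in this argument shows that $m_g-m_g^-\to0$ in probability. So $\nu_n-\nu_n^-\to0$ weakly in probability.

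Now repeat the argument, deleting instead the node that carries a uniform unpaired half-edge $h$. Given $D_\eta$, the vector $m_h$ has law $\nu_n$. Given $D^-$, it is asymptotically the result of one flagged Bayes update with $\nu_n^-$-observations as inputs. For continuous test functions $F$ and $f$, these two descriptions give
\[
\E\Big[F(\nu)\int f\,d\nu\Big]=\lim\E[F(\nu_n)f(m_h)]=\E\Big[F(\nu)\int f\,d(TR_\eta\nu)\Big].
\]
Hence $\nu=TR_\eta\nu$ almost surely.
\end{proof}

Let $\Phi_n(\eta)=H(\sigma\mid\Gamma_\eta)/n$ and $\Phi(\eta)=\limsup_n\Phi_n(\eta)$. The function $\Phi$ is nonincreasing. By Lemma~\ref{lem:smooth} applied to $P_\eta$, it does not depend on the system.

\begin{lemma}\label{lem:ass}
If $\Phi$ is differentiable at $\eta\in(0,1)$, then $\Phi_n(\eta)\to\Phi(\eta)$, and every random channel in Lemma~\ref{lem:cavity} satisfies $B_\eta(\nu)=\Phi(\eta)$ almost surely.
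\end{lemma}
\begin{proof}
Take a subsequence along which $\Phi_n(\eta)\to\Phi(\eta)$ and Lemma~\ref{lem:cavity} holds. The pins change entropies by $O(\log n)$. Summing over nodes $v$ and edges $e$, we have
\[
\frac1n\sum_vH(\sigma_v\mid D_\eta)\to\E\Hv(R_\eta\nu),\qquad
\frac1n\sum_eH(\sigma_e\mid D_\eta)\to\frac\kappa2(1-\eta)\E\He(\nu).
\]

First select each node independently with probability $\delta$, and disclose its labels. Delete the selected nodes, and flag the half-edges that were joined to them. Then re-pair all flagged half-edges by a uniform maximal compatible pairing. This uses only disclosed information. It produces a $P_{\eta+\delta(1-\eta)}$-system at scale $(1-\delta)n$. Subadditivity of entropy gives
\[
\Phi(\eta)\le\delta\,\E\Hv(R_\eta\nu)+(1-\delta)\Phi(\eta+\delta(1-\eta)).
\]
Next consider the edges flagged at level $\eta$ but not at level $\eta-\delta$. The joint entropy of their labels is at least the sum of the entropies of each label given all the others. Hence
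\[
\Phi(\eta-\delta)\ge\Phi(\eta)+\delta\,\frac\kappa2\,\E\He(\nu).
\]
Letting $\delta\to0$, we get $\E\Hv(R_\eta\nu)\ge\Phi(\eta)-(1-\eta)\Phi'(\eta)$ and $\frac\kappa2\E\He(\nu)\le-\Phi'(\eta)$. Thus $\E B_\eta(\nu)\ge\Phi(\eta)$.

On the other hand, Proposition~\ref{prop:lower} for $P_\eta$ gives $B_\eta(\nu)\le\liminf_n\Phi_n(\eta)$ almost surely, where the lower limit is along the full sequence. So $\Phi_n(\eta)$ converges and equality holds. The argument then applies along every subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Let $\eta\to0$ through points of differentiability, and choose any $\nu_\eta=TR_\eta\nu_\eta$ with $B_\eta(\nu_\eta)=\Phi(\eta)$. Since $|\Phi_n(0)-\Phi_n(\eta)|=O(\eta)$, the sequence $\Phi_n(0)$ converges. Every limit point of $\nu_\eta$ is a fixed point of $T$ with Bethe entropy $\lim_n\Phi_n(0)$. By Proposition~\ref{prop:lower} it is a maximizer, which proves (a). Part (c) follows from (a) and Proposition~\ref{prop:lower}.

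For (b), pass to a subsequence attaining the upper limit. By Lemma~\ref{lem:smooth} we may assume that the system is smooth, after adding the original visible graph and $\Delta$ to $Y$. This changes only $o(n)$ rewards and preserves the hypothesis.

Apply Lemma~\ref{lem:pin} with $D$ the visible graph and the pins, and with $X$ the set of pairs $(e,\sigma_e)$. Then $(D,X_\eta)=D_\eta$ and $I(X;Y\mid D)=o(n)$. Along a further subsequence, $\chi(\eta)=o(n)$ for almost every $\eta$. For almost every $\eta$, Lemmas~\ref{lem:local} and \ref{lem:cavity} then give, along a subsequence,
\[
\val(Y)\le\val(Y,D_\eta)=\val(D_\eta)+o(1)\longrightarrow\E M_\eta(\nu).
\]
By Lemma~\ref{lem:ass}, we can therefore choose $\nu_\eta$ as above with $M_\eta(\nu_\eta)\ge\limsup\val(Y)$. Its limit points as $\eta\to0$ are maximizers, and (b) follows by continuity.
\end{proof}

\section{Match the pendant trees}\label{sec:trees}

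\subsection{Glue the two graphs along the core}\label{sec:system}

Delete the core edges from $\mathcal H$. The component of a core vertex is now a tree rooted at that vertex, which we call its \emph{pendant tree}. The other tree components are \emph{free}. Fix $K\ge2$, and call a vertex and its image under $\pi^*$ \emph{retained} if it lies in a pendant or free tree with at most $K$ vertices.

Take the two multigraphs of Section~\ref{sec:core}, delete the core edges from both, and identify $v$ with $\pi^*(v)$ for each core vertex $v$. \emph{Mark} each node of degree greater than $K$. At each node that is marked or not retained, detach every private half-edge and make it a new node of degree one, called a \emph{stub}. Delete the original nodes that are not retained. Finally, number the nodes and their half-edges uniformly at random. This gives a graph $\Gamma$ with degrees at most $2K$.

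The type of a node records whether it is a core vertex, another vertex of $G$, another vertex of $\mathsf G$, or a stub. It also records the mark, and the graph to which each half-edge belongs.

The shared edges divide the nodes other than stubs into \emph{pieces}. A piece is either one copy of a free tree, or two copies of a pendant tree joined at the root. Fix a model for each isomorphism class of pieces, where isomorphisms respect roots and membership of $G$ and $\mathsf G$. Map each piece to its model by an independent uniform isomorphism, and label each shared half-edge by its image. The two halves of a model edge are conjugate. Private half-edges receive one of two self-conjugate labels, one for each graph. This defines $\sigma$.

Here is the limiting measure $P_K$. For each tree $\tau$ with at most $K$ vertices, include the following pieces:
\begin{itemize}
\item for rooted $\tau$, the doubled tree, with mass $c_\lambda$ times the probability that a Poisson$(\hat\lambda)$ Galton--Watson tree is isomorphic to $\tau$;
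\item for unrooted $\tau$, one copy in each graph, each with mass $\lambda^{|\tau|-1}e^{-\lambda|\tau|}/|\operatorname{Aut}\tau|$.
\end{itemize}
Give each vertex of a piece an independent Poisson$(\mu)$ number of private half-edges for each graph to which it belongs. If its degree then exceeds $K$, mark it and remove these half-edges. Order its half-edges uniformly, and add the law of the resulting star to $P_K$, multiplied by the mass of the piece. Last, add stubs until the private half-edges of each graph have total mass $\mu$.

Suppose that $u$ and $u'$ are nonroot vertices of the $G$-half and the $\mathsf G$-half of one doubled tree. Their reward $r(u,u')$ is the fraction of rooted isomorphisms between the two halves that send $u$ to $u'$. All other rewards are zero. With \eqref{eq:formula}, this defines the number $M(P_K)$ in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:system}
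The pair $(\Gamma,\sigma)$ is a $P_K$-system. Let $\mathcal D$ consist of the two multigraphs, $C$, the graph $\Gamma$ with its identification in the multigraphs, and the profile. Given $\Gamma$ and the profile, $\sigma$ is independent of $\mathcal D$.
\end{lemma}
\begin{proof}
The star counts converge by local convergence of $\mathcal H$ with its core, and by independence of the private edges. Given its degrees, a Poisson multigraph is a uniform pairing. Re-pairing two shared edges with the same labels exchanges two isomorphic subtrees in one graph, neither containing a core vertex. This amounts to permuting the vertices of the private multigraph of that graph, whose law is invariant. These operations and renumbering act transitively on the configurations with a given profile. So the configuration is uniform given its profile.

For the second claim, condition also on $\pi^*$ and the shared edges at the vertices that are not retained, and on the core edges. Regard parallel edges as distinguishable. Given the multigraphs, the posterior weight of a bijection with a choice of shared edges depends only on the number of shared edges. Any labeling of $\Gamma$ with the given profile divides it into copies of the model pieces, since a connected cover of a tree is that tree. It thus leaves the 2-core, the retained vertices and the marks unchanged. The number of bijections compatible with the labeling is a product of automorphism counts and of factorials of the numbers of free trees. This number depends only on the profile, and so do the number of shared edges and the probability of the chosen maps to the models. All these labelings are therefore equally likely.
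\end{proof}

\subsection{Impossibility of a larger overlap}

\begin{proposition}\label{prop:converse}
We have $\limsup_n\ov_n(\lambda,\mu)\le c_\lambda+\liminf_KM(P_K)$.
\end{proposition}
\begin{proof}
Give the estimator $\mathcal D$. Count as correct all core vertices and all vertices that are not retained. Their expected number is at most $(c_\lambda+\varepsilon_K+o(1))n$, where $\varepsilon_K\to0$.

Condition on $(\mathcal D,\sigma)$. If there are $n_\tau$ retained free trees of shape $\tau$, then $\pi^*$ matches them uniformly, so each of their vertices is guessed correctly with probability at most $1/n_\tau$. Free trees thus contribute $O_K(1)$ in total. On each retained pendant tree, $\pi^*$ is a uniform rooted isomorphism. So these trees contribute $\sum_ur(u,\hat\pi(u))$.

By Lemma~\ref{lem:system}, the expectation of this sum is at most $n\val(Y)$, where $Y$ is the profile. The profile has entropy $O(\log n)$, so Theorem~\ref{thm:labels}(b) applies. Now let $K\to\infty$.
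\end{proof}

\subsection{Remove the side information}

Theorem~\ref{thm:labels}(c) supplies an estimator that uses a little side information. We show that this information is worth less than any fixed reduction of the noise.

\begin{proposition}\label{prop:achieve}
If $0<\mu'<\mu$, then $\liminf_n\ov_n(\lambda,\mu')\ge\omega(\mu)$.
\end{proposition}
\begin{proof}
Work at noise level $\mu$. Let $X\subset E(G)\sqcup E(\mathsf G)$ be the set of edges that are not shared. Let $D=(G,\mathsf G,C')$, with $C'$ as in Proposition~\ref{prop:core}.

Let $Y_0$ list $C$, the loops and multiple edges, the nodes that are marked or not retained, and which edges at these nodes are private. For each multiple edge, let it also say which copy, if any, is shared. Then $\Gamma$ is computed from $(G,\mathsf G,Y_0)$ and a random numbering. Loops and multiple edges cost $O(\log n)$ to describe. The density of the listed nodes and their edges tends to zero as $K\to\infty$. Together with Proposition~\ref{prop:core}, this gives
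\[
H(Y_0\mid G,\mathsf G)\le(\varepsilon_K+o(1))n,\qquad\text{where }\varepsilon_K\to0.
\]
Let $Y$ consist of $Y_0$, the numbering, and the side information of Theorem~\ref{thm:labels}(c) with tolerance $1/K$. Extend $r$ to pendant trees of all sizes. There is then a fractional matching $x$ between $V$ and $\mathsf V$, computed from $(D,Y)$, such that
\begin{equation}\label{eq:hint}
I(X;Y\mid D)\le(\varepsilon_K+1/K+o(1))n,\qquad \E\sum xr\ge(M(P_K)-1/K)n.
\end{equation}

We next approximate $r$ by local functions of $X$. Fix $\ell$ and $k$. Consider the pairs $(v,\mathsf v)\in C'$ for which the $(2\ell+2)$-balls around $v$ in $G$ and around $\mathsf v$ in $\mathsf G$ have at most $k$ edges each. For each such pair, use $X$ to find the two pendant trees as though $C$ were $C'$. If these are isomorphic trees with at most $\ell$ vertices, compute their rewards. Let $r'$ be the sum of these arrays.

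This computation is correct wherever $C$ and $C'$ agree on the two balls. So, for any $\varepsilon>0$, Proposition~\ref{prop:core} and local convergence let us choose $\ell$, and then $k$, such that $\E\sum|r-r'|\le\varepsilon n$ for large $n$. These choices do not depend on $K$.

Put $\theta_0=(1-\mu'/\mu)/2$. By Lemma~\ref{lem:pin} and \eqref{eq:hint}, for large $K$ and then large $n$, some $\theta\in[\theta_0/2,\theta_0]$ satisfies
\[
\E\sum\big|\E[r'\mid D,X_\theta,Y]-\E[r'\mid D,X_\theta]\big|\le\varepsilon n.
\]
The array $\bar x=\E[x\mid D,X_\theta]$ is a fractional matching, and
\[
\E\sum\bar xr'=\E\sum x\,\E[r'\mid D,X_\theta]\ge\E\sum xr'-\varepsilon n.
\]
Hence $\E\sum\bar xr\ge(M(P_K)-1/K-3\varepsilon)n$.

Set $\bar x$ to zero on the rows and columns used by $C'$. This loses $o(n)$, because $r$ vanishes on those used by $C$. Now add the pairs of $C'$. By Birkhoff's theorem, there is a random bijection whose marginals dominate the result. Given $(D,X,X_\theta,C)$, the map $\pi^*$ is a uniform rooted isomorphism on each pendant tree. So this bijection has expected overlap at least
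\[
\big(c_\lambda+M(P_K)-1/K-3\varepsilon-o(1)\big)n.
\]

The bijection uses only $(G,\mathsf G,X_\theta)$ and fresh randomness. Deleting $X_\theta$ from the graphs gives our model at noise level $(1-\theta)\mu+O(1/n)$, which exceeds $\mu'$. Given the resulting graphs and $\pi^*$, each absent edge belongs to $X_\theta$ independently with a common probability. So $X_\theta$ can be simulated from these graphs, and they in turn can be simulated from graphs at noise level $\mu'$. Let $K\to\infty$ along a sequence attaining the upper limit, and then let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:converse} and \ref{prop:achieve} give \eqref{eq:main} and show that $\omega$ is nonincreasing. It therefore has at most countably many discontinuities. At a continuity point, the two propositions force both $\ov_n$ and $M(P_K)$ to converge.

For the strict lower bound, consider an unmarked core node with exactly one half-edge in each graph, both leading to unmarked noncore vertices of degree one. Match these two vertices. This is correct whenever the pendant tree is a single edge and its three nodes have no private edges. Thus $M(P_K)\ge c_\lambda\hat\lambda e^{-2\hat\lambda-4\mu}>0$ for all $K$.

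For the strict upper bound, a pendant tree $\tau$ yields a reward of at most the number of orbits of $\operatorname{Aut}\tau$ on its nonroot vertices. With positive probability this number is less than $|\tau|-1$. Hence $\omega(\mu)<c_\lambda\E|\tau|=c_\lambda/(1-\hat\lambda)=\vartheta$.
\end{proof}

\end{document}
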